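# A short proof of the Bohl–Perron theorem for difference equations with infinite delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Karabash characterized uniform exponential stability of linear difference equations with exponentially fading memory by $(\ell^p,\ell^q)$-stability and a bound on the tails of the coefficients. We give a direct proof of about a page. It uses only the closed graph theorem and the elementary inequalities for $\ell^p$-norms. It needs neither a reduction to a first-order system nor the Bohl–Perron theorem for such systems. One inequality covers all exponents $p\le q$ and all exponentially fading phase spaces of $\ell^r$ type. The argument also gives an explicit decay rate and answers a question of Braverman and Karabash on non-fading memory.

## 1. The theorem

Let $(X,|\cdot|)$ be a real or complex Banach space. We write $\|\cdot\|_p$ for the $\ell^p$-norm of a sequence in any normed space. Unless another range is shown, the norm is taken over the indices $0,1,2,\dots$.

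Fix $\gamma>0$ and $1\le r\le\infty$. The phase space $B$ consists of the sequences $\varphi=(\varphi(0),\varphi(1),\dots)$ in $X$ with
$$\|\varphi\|:=\big\|(e^{-\gamma k}\varphi(k))_{k\ge0}\big\|_r<\infty .$$
The *history* of $x:\mathbb Z\to X$ at time $n$ is $x_n=(x(n),x(n-1),\dots)$. Let $E_kv\in B$ have the entry $v$ in position $k$ and zeros elsewhere. Let $Q_d:B\to B$ replace the entries in positions $0,\dots,d-1$ by zeros. In the notation of [4], $B$ is $\mathcal B^\gamma$ if $r=\infty$ and $\mathcal B^{r,\gamma}$ otherwise, and $Q_d=P_{[-\infty,-d]}$.

Given arbitrary bounded linear operators $L(n):B\to X$, $n\ge0$, consider
$$x(n+1)=L(n)x_n+f(n).\tag{1}$$
For $\tau\ge0$ and $\varphi\in B$, let $x(\cdot\,;\tau,\varphi)$ be the function with $x_\tau=\varphi$ that solves (1) with $f=0$ for $n\ge\tau$. Let $\Gamma f$ be the function that vanishes for $n\le0$ and solves (1) for $n\ge0$.

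**Theorem** (Braverman–Karabash). *Let $1\le p\le q\le\infty$ and $(p,q)\ne(1,\infty)$. The following are equivalent.*

*(i) There are $A\ge1$ and $\nu>0$ such that every $x=x(\cdot\,;\tau,\varphi)$ satisfies $|x(n)|\le Ae^{-\nu(n-\tau)}\|\varphi\|$ for $n\ge\tau$.*

*(ii) The same holds with $\|x_n\|$ in place of $|x(n)|$.*

*(iii) $\Gamma$ maps $\ell^p(X)$ into $\ell^q(X)$, and $\sup_{n\ge0}\|L(n)Q_d\|<\infty$ for some $d\ge0$.*

*For $(p,q)=(1,\infty)$ the equivalence holds with $\nu=0$ in (i) and (ii).*

The first assertion with $r=\infty$ is the main theorem of [4], Theorem 3.1. The endpoint $(1,\infty)$ is Theorem 4.5 there, and the case $r<\infty$ is Theorem 7.2.

## 2. Previous work and what is new

For first-order equations, the theorem is due to Sasu and Sasu [9]. Earlier cases are due to Przyłuski [8] and to Aulbach and Van Minh [1], who also treated the endpoint. Berezansky and Braverman [3] treated bounded delay with $p=q$ and bounded coefficients. See [4] for further history. The later paper [5] quotes the theorem from [4]. The dichotomy results of [2] concern finite delay, or autonomous equations in finite dimensions.

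The only proof of the full theorem that I know is the one in [4]. It rewrites (1) as a first-order system in $B$ and applies the theorem of [9]. That theorem requires control of all $B$-valued inputs, while (iii) controls only $X$-valued inputs. The gap is closed by a representation formula, proved by induction, and by several estimates [4, Propositions 3.8–3.10, 3.12, 3.13]. The endpoint uses a second imported theorem, and $r<\infty$ requires further changes.

What is new here is a direct proof. We cut off the past of a homogeneous solution at each time $s$ in an interval $[a,b]$ and add the results. This gives
$$(b-a+1)\,\big\|(x_n)_{n\ge b}\big\|_q\le C\,\big\|(x_n)_{a\le n\le b}\big\|_p .\tag{$*$}$$
An interval of one point gives uniform stability, and a long interval gives exponential decay. The following parts of the earlier proof are no longer needed:

- the first-order system and its representation formula;
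- both imported stability theorems, which are now special cases ($L(n)Q_1=0$);
- the separate induction for (i)$\Rightarrow$(ii);
- the modifications for $r<\infty$.

What remains of the earlier proof is the closed graph argument, a bound on the coefficients, and two convolution estimates. All are proved below. The coefficient bound now follows from single impulses, in place of the specially constructed inputs of [4, Proposition 3.13].

The ingredients of $(*)$ have precedents. Moving the initial history into the forcing term by a single cut is standard for delay equations; see, for example, [2, Claim 10]. Testing with scalar multiples of a trajectory is classical for equations without delay; see [10]. Deducing exponential decay from summability of trajectories goes back to Datko [6] and Pazy [7].

## 3. Proof of the theorem

We use $\|\cdot\|_q\le\|\cdot\|_p$ and the following estimate. If $\lambda>0$, $1\le t\le\infty$, and $\alpha,\beta$ are nonnegative sequences, then
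$$\beta(n)\le\sum_{s=0}^ne^{-\lambda(n-s)}\alpha(s)\ \text{ for all }n\ge0\quad\Longrightarrow\quad\|\beta\|_t\le\frac{\|\alpha\|_t}{1-e^{-\lambda}}.\tag{2}$$
This is the triangle inequality for a sum of shifts of $\alpha$ with weights $e^{-\lambda k}$. Put $\sigma=(1-e^{-\gamma})^{-1}$.

Note that if $f$ is an impulse, equal to $v$ at time $s\ge0$ and zero otherwise, then $\Gamma f=x(\cdot\,;s+1,E_0v)$.

### (ii) ⇒ (i) ⇒ (iii)

The first implication holds because $|x(n)|\le\|x_n\|$.

Assume (i). Since $L(n)\varphi=x(n+1;n,\varphi)$, we have $\|L(n)\|\le A$, so $d=0$ works. Superposition of impulses gives
$$|(\Gamma f)(n+1)|\le A\sum_{s=0}^ne^{-\nu(n-s)}|f(s)| .$$
If $\nu>0$, then (2) shows that $\Gamma$ maps $\ell^p$ into $\ell^p\subset\ell^q$. If $\nu=0$, the same bound shows that $\Gamma$ maps $\ell^1$ into $\ell^\infty$.

### (iii) ⇒ (ii)

**Step 1: $\Gamma$ and $L$ are bounded.** By (1), each $(\Gamma f)(n)$ depends continuously on $f(0),\dots,f(n-1)$. Hence $\Gamma:\ell^p(X)\to\ell^q(X)$ has closed graph, and $K:=\|\Gamma\|<\infty$.

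Fix $n\ge d$ and put $c_k=\|L(n)E_k\|$. For $0\le k<d$ and $|v|\le1$, let $y$ be the response to the impulse $v$ at time $n-k-1\ge0$. Then $|y|\le K$ everywhere, $y$ vanishes before time $n-k$, and $y(n-k)=v$. So equation (1) at time $n$ reads
$$L(n)E_kv=y(n+1)-\sum_{j=0}^{k-1}L(n)E_j\,y(n-j).$$
Thus $c_k\le K(1+c_0+\dots+c_{k-1})$, and therefore $1+c_0+\dots+c_{d-1}\le(1+K)^d$. Since $\varphi=Q_d\varphi+\sum_{k<d}E_k\varphi(k)$ and $|\varphi(k)|\le e^{\gamma k}\|\varphi\|$, we get
$$\|L(n)\|\le\|L(n)Q_d\|+e^{\gamma d}(1+K)^d\qquad(n\ge d).$$
Only finitely many $n$ remain, so $M:=\sup_{n\ge0}\|L(n)\|<\infty$.

**Step 2: cut and add.** Let $x=x(\cdot\,;\tau,\varphi)$. For $s\ge\tau$ define
$$u^s=\mathbf 1_{(s,\infty)}\,x,\qquad h^s(n)=\begin{cases}x_n-u^s_n,&n\ge s,\\ 0,&n<s.\end{cases}$$
For $n\ge s$, the sequence $h^s(n)$ is $x_s$ preceded by $n-s$ zeros. Hence
$$\|h^s(n)\|=e^{-\gamma(n-s)}\|x_s\|\qquad(n\ge s).\tag{3}$$
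Moreover,
$$u^s(n+1)=L(n)u^s_n+L(n)h^s(n)\qquad(n\ge0).\tag{4}$$
Indeed, for $n\ge s$ this is the equation for $x$, and for $n<s$ all three terms vanish.

Let $\tau\le a\le b$, and put $u=\sum_{s=a}^bu^s$ and $h=\sum_{s=a}^bh^s$. The function $u$ vanishes for $n\le0$. So (4) gives $u=\Gamma f$ with $f(n)=L(n)h(n)$, and also $\|u_n\|\le\sum_{j=0}^ne^{-\gamma(n-j)}|u(j)|$. By (2) and (3),
$$\big\|(u_n)_{n\ge0}\big\|_q\le\sigma\|u\|_q\le\sigma KM\|h\|_p,\qquad \|h\|_q\le\|h\|_p\le\sigma\big\|(x_n)_{a\le n\le b}\big\|_p .$$
For $n\ge b$, the definition of $h^s$ gives
$$(b-a+1)\,x_n=u_n+h(n).$$
Taking $\ell^q$-norms over $n\ge b$ proves $(*)$ with $C=\sigma(1+\sigma KM)$.

**Step 3: decay.** Put $T(a)=\|(x_n)_{n\ge a}\|_q$. Taking $a=b=\tau$ in $(*)$ gives
$$\|x_n\|\le T(n)\le T(\tau)\le C\|\varphi\|\qquad(n\ge\tau).$$
This is (ii) with $\nu=0$, which settles the case $(p,q)=(1,\infty)$.

For every other pair, $\theta:=1-\frac1p+\frac1q>0$. Let $N=\lfloor(eC)^{1/\theta}\rfloor\ge1$. Take $b=a+N$ in $(*)$ and apply Hölder's inequality to the $N+1$ terms on the right:
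$$T(a+N)\le C(N+1)^{-\theta}\,T(a)\le e^{-1}T(a)\qquad(a\ge\tau).$$
Since $T$ is nonincreasing, iteration gives
$$\|x_n\|\le e^{-\lfloor(n-\tau)/N\rfloor}\,T(\tau)\le eC\,e^{-(n-\tau)/N}\|\varphi\|\qquad(n\ge\tau).$$
The constants $C$ and $N$ do not depend on $\tau$ or $\varphi$, so (ii) holds. ∎

## 4. Two by-products

Neither of these is needed for the theorem.

### An explicit rate

For $(p,q)\ne(1,\infty)$, the proof gives (ii) with
$$A=eC,\qquad\nu=(eC)^{-1/\theta},\qquad C=\sigma(1+\sigma KM).$$
For fixed $\gamma$ and bounded $M$, the decay rate is therefore at least of order $K^{-1/\theta}$.

This order is optimal. The scalar equation $x(n+1)=e^{-\varepsilon}x(n)+f(n)$ has $M\le1$ and admits no rate larger than $\varepsilon$. Young's convolution inequality gives
$$K\le\big\|(e^{-\varepsilon k})_{k\ge0}\big\|_{1/\theta}=(1-e^{-\varepsilon/\theta})^{-\theta}.$$
Hence $\varepsilon=O(K^{-1/\theta})$ as $\varepsilon\to0$.

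### Non-fading memory

Problem 2 of [4] asks whether the following statement holds for $1<p<\infty$. The cases $p=1$ and $p=\infty$ are [4, Corollary 4.9]. I know of no earlier answer.

**Proposition.** *Take $\gamma=0$ and $r=\infty$ in the definition of $B$, and let $1\le p\le\infty$. Suppose that $\Gamma$ maps $\ell^p(X)$ into $\ell^\infty(X)$, and that*
$$R:=\big\|(L(n)Q_d)_{n\ge0}\big\|_p<\infty$$
*for some $d\ge0$. Then the equation is uniformly stable in $B$, that is, (ii) holds with $\nu=0$.*

*Proof.* Step 1 and identities (3) and (4) remain valid for $\gamma=0$. Thus $K$ and $M$ are finite, and $u^\tau=\Gamma f$ with $f(n)=L(n)h^\tau(n)$.

This input vanishes for $n<\tau$, and $|f(n)|\le M\|\varphi\|$ for $\tau\le n<\tau+d$. For $n\ge\tau+d$ we have $h^\tau(n)=Q_dh^\tau(n)$, so $|f(n)|\le\|L(n)Q_d\|\,\|\varphi\|$. Therefore
$$\sup_{n>\tau}|x(n)|=\|\Gamma f\|_\infty\le K\|f\|_p\le K(dM+R)\|\varphi\|.$$
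For $n\le\tau$ we have $|x(n)|\le\|\varphi\|$. Hence $\|x_n\|\le\max\{1,K(dM+R)\}\,\|\varphi\|$ for all $n\ge\tau$. ∎
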